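\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Representation by dilations and translations]
{Unconditional and absolute representation by dilations and translations in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a separable symmetric space on $[0,1]$ and $f\in X$. We prove that the dyadic dilations and translations of $f$ form an unconditional representing system in $X$ if and only if $\int_0^1f\ne0$. This removes the multiplicator hypothesis $f\in\mathscr M(X)$ from the representation theorem of Astashkin and Terekhin. We also show that the system is absolutely representing if and only if $\int_0^1f\ne0$ and $f\in\mathscr M(X)$, and that the best constant equals $\|f\|_{\mathscr M(X)}/|\int_0^1f|$. The coefficients can be chosen to depend linearly and continuously on the expanded function, but then the convergence cannot be unconditional. Finally, for $0<p<1$ we show that $1+p$ is the least exponent $r$ such that every nonzero $f\in L_r$ generates a representing system in $L_p$.
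\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a function on $[0,1]$, extended by zero to the real line. Its dyadic dilations and translations are the functions
$$
f_{k,i}(t)=f(2^kt-i),\qquad k=0,1,\dots,\quad i=0,\dots,2^k-1 .
$$
Filippov and Oswald \cite{FO95} proved that if $f\in L_p=L_p[0,1]$, $1\le p<\infty$, and
\begin{equation}\label{mean}
\int_0^1f(t)\,dt\ne0,
\end{equation}
then every $x\in L_p$ is the sum of a norm convergent series $\sum\xi_{k,i}f_{k,i}$. Their method is to iterate the inequality
\begin{equation}\label{bite}
\|1-\lambda f\|_{L_p}<1\quad\text{for some }\lambda\in\mathbb R .
\end{equation}
Expansions in $L_p$ that converge absolutely with respect to $k$ were obtained by Terekhin (see \cite{Ter09}) and by Bui and Laugesen \cite{BL06}. For generalized Orlicz spaces see \cite{Fil01}.

Astashkin and Terekhin \cite{AT} took up the problem in an arbitrary separable symmetric space $X$, where the analogue of \eqref{bite} may fail. They assumed that $f$ satisfies \eqref{mean} and belongs to the multiplicator space $\mathscr M(X)$ (definitions are given in Section~\ref{Prel}), and proved that $\{f_{k,i}\}$ is then an absolutely representing system in $X$. In the converse direction, they deduced $f\in\mathscr M(X)$ in two situations: when all the tails $\{f_{k,i}\}_{k\ge k_0}$ are absolutely representing with a common constant \cite[Theorem~2]{AT}, and when the system is absolutely representing, $X$ is a Lorentz space and $f$ is nonnegative and decreasing \cite[Theorem~4]{AT}. We know of no later improvement of these results.

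The space $\mathscr M(X)$ may be much smaller than $X$; it reduces to $L_\infty$ when the lower Boyd index of $X$ is zero. So two questions remain. Is the multiplicator needed for representation? Is it needed for absolute representation by the system itself? We answer both, for all separable symmetric spaces $X$ and all $f\in X$.

The first answer is negative. By Theorem~\ref{t1}, condition \eqref{mean} alone implies that every $x\in X$ has an unconditionally convergent expansion. Moreover, for any $\varepsilon>0$ we can arrange that
$$
\Big\|\sum_{k,i}|\xi_{k,i}f_{k,i}|\Big\|_X\le\frac{\int_0^1|f|}{|\int_0^1f|}\,\|x\|_X+\varepsilon ,
$$
and the constant here is optimal. The same theorem describes all representing subsystems.

The second answer is positive. By Theorem~\ref{t2}, the system is absolutely representing if and only if \eqref{mean} holds and $f\in\mathscr M(X)$, with no condition on the tails, on the shape of $f$, or on $X$. The best constant is exactly $\|f\|_{\mathscr M(X)}/|\int_0^1f|$.

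For the first result we average over many scales, an idea used in Lebesgue spaces by Bui and Laugesen \cite{BL05,BL06}. We apply it to $f$ and $|f|$ simultaneously, and this replaces the boundedness of the synthesis operator. For the second result we multiply a test function by a sign whose dyadic martingale has small and widely separated increments. At every scale, $f$ then acts on the test function almost as the constant $\int_0^1f$ does.

In Theorem~\ref{t3} we show that, under \eqref{mean}, the coefficients can be given by bounded linear functionals, but that such expansions never converge unconditionally for all $x$. The Appendix treats the remaining Lebesgue spaces $L_p$, $0<p<1$. There we replace the hypothesis $f\in L_2$ of Filippov and Oswald by $f\in L_{1+p}$, and prove that this exponent is sharp.

\section{Preliminaries}\label{Prel}

\textbf{2a. Symmetric spaces.}
All functions are real-valued, $I=[0,1]$, $m$ is Lebesgue measure, $\|x\|_p=\|x\|_{L_p}$ and $\langle x,y\rangle=\int_0^1xy\,dt$. We write $x^*$ for the decreasing rearrangement of $|x|$. A Banach space $X$ of measurable functions on $I$ is \emph{symmetric} if $y\in X$ and $x^*\le y^*$ imply $x\in X$ and $\|x\|_X\le\|y\|_X$. We normalize the norm by $\|1\|_X=1$, so that
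$$
\|x\|_1\le\|x\|_X\le\|x\|_\infty .
$$
Except in the Appendix, $X$ is a separable symmetric space. We use three standard facts \cite[Chapter~II]{KPS}, \cite[Sections~2.a and 2.c]{LT}: the dyadic step functions are dense in $X$; every element of $X^*$ has the form $\langle\cdot,y\rangle$ with $y\in L_1$; and the Haar system is a basis of $X$.

Let $X_k$ be the space of functions that are constant on the dyadic intervals of rank $k$ (that is, of length $2^{-k}$), and let $P_k$ be the averaging projection onto $X_k$. A \emph{step function} always means an element of some $X_k$. The Rademacher functions $r_k\in X_k$, $k\ge1$, take the values $1$ and $-1$ on the left and right halves of each dyadic interval of rank $k-1$.

\smallskip
\textbf{2b. The multiplicator space.}
Put $(x\otimes f)(s,t)=x(s)f(t)$, and let $X(I\times I)$ be the space of functions on the square whose decreasing rearrangements lie in $X$, with the induced norm. The \emph{multiplicator space} $\mathscr M(X)$ consists of those $f$ for which $x\mapsto x\otimes f$ is a bounded operator from $X$ to $X(I\times I)$, and $\|f\|_{\mathscr M(X)}$ is the norm of this operator \cite{Ast97,AMS03}.

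For $f\in X$ and a step function $v$ we set
$$
N_f(v):=\|v\otimes f\|_{X(I\times I)} .
$$
This quantity depends only on $v^*$, is monotone in $|v|$, and satisfies
\begin{equation}\label{Nf}
\|f\|_1\|v\|_1\le N_f(v)\le\|f\|_X\|v\|_\infty .
\end{equation}
In particular, $N_f$ is a norm if $f\ne0$. Since step functions are dense in $X$,
\begin{equation}\label{mult}
\|f\|_{\mathscr M(X)}=\sup\{N_f(v):\ v\text{ is a step function},\ \|v\|_X\le1\},
\end{equation}
and the supremum is finite exactly when $f\in\mathscr M(X)$.

\smallskip
\textbf{2c. Dilations and translations.}
We follow the notation of \cite{AT}. Let $\mathbb A=\bigcup_{k\ge0}\{0,1\}^k$ be the set of finite binary words. For a word $\alpha$ of length $|\alpha|=k$, which is the binary record of the integer $i$, put
$$
I_\alpha=[i2^{-k},(i+1)2^{-k}),\qquad V^\alpha f=f_{k,i}.
$$
Let $Wf(t)=f(2t\bmod1)$, so that $W^kf=\sum_{|\alpha|=k}V^\alpha f$. The span of $\{V^\alpha f\}_{|\alpha|=k}$ is
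$$
X_{k,f}=\{vW^kf:\ v\in X_k\}.
$$
On each dyadic interval of rank $k$, with normalized measure, $W^kf$ has the same distribution as $f$. Hence
\begin{equation}\label{layer}
P_kW^kf=\langle f,1\rangle,\qquad \|vW^kf\|_X=N_f(v),\quad v\in X_k .
\end{equation}

A \emph{polynomial} is a finite sum $Q=\sum\xi_\alpha V^\alpha f$, regarded together with its coefficients. For a polynomial or a series $Q$ we write
$$
Q^{(k)}=\sum_{|\alpha|=k}\xi_\alpha V^\alpha f,\qquad Q^{\#}=\sum_\alpha|\xi_\alpha V^\alpha f| .
$$
Throughout, $a:=\langle f,1\rangle$ and, when $a\neq0$, $\kappa:=\|f\|_1/|a|\ge1$.

\smallskip
\textbf{2d. Representing systems.}
Let $\Gamma\subset\mathbb A$. Series over $\Gamma$ are ordered by length, and lexicographically within each length.

\begin{definition}
The system $\{V^\alpha f\}_{\alpha\in\Gamma}$ is \emph{representing} in $X$ if each $x\in X$ is the sum of a norm convergent series $S=\sum_{\alpha\in\Gamma}\xi_\alpha V^\alpha f$. It is an \emph{unconditional} representing system if $S$ can always be chosen unconditionally convergent. It is \emph{absolutely} representing if $S$ can always be chosen with $\sum_k\|S^{(k)}\|_X<\infty$.
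\end{definition}

In the last case the open mapping theorem gives a constant $C$ such that one can always achieve
\begin{equation}\label{abs}
\sum_{k=0}^\infty\|S^{(k)}\|_X\le C\|x\|_X .
\end{equation}
Thus our definition agrees with that of \cite{AT}. The infimum of such $C$ is called the \emph{best constant}.

We shall need the following covering condition, which in the case of $L_p$ goes back to \cite{FO95}:
\begin{equation}\label{cover}
m\Big(\bigcup\{I_\alpha:\ \alpha\in\Gamma,\ |\alpha|\ge n\}\Big)=1\quad\text{for every }n .
\end{equation}
It holds, in particular, for $\Gamma_K:=\{\alpha:|\alpha|\in K\}$, where $K$ is any infinite set of nonnegative integers.

\section{Unconditional representation in symmetric spaces}

We begin with a version of Fej\'er's lemma (cf.\ the proof of \cite[Lemma~1]{AT}).

\begin{lemma}\label{l1}
Let $\Pi_j\subset\mathbb A$, $j\ge1$, be finite sets such that, for each $j$, the intervals $I_\alpha$, $\alpha\in\Pi_j$, are pairwise disjoint. Denote their union by $E_j$. Suppose that $m(E_j)\to1$ and $\min_{\alpha\in\Pi_j}|\alpha|\to\infty$. Then, for each $g\in X$, the functions
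$$
T_jg:=\sum_{\alpha\in\Pi_j}V^\alpha g
$$
converge weakly in $X$ to the constant $\langle g,1\rangle$.
\end{lemma}

\begin{proof}
We have $m\{|T_jg|>s\}=m(E_j)\,m\{|g|>s\}$ for $s>0$. Therefore $T_j$ is a contraction both in $X$ and in $L_\infty$. If $y$ is a step function and $j$ is large, then $y$ is constant on each $I_\alpha$, $\alpha\in\Pi_j$, and so
$$
\langle T_jg,y\rangle=\langle g,1\rangle\int_{E_j}y\,dt\longrightarrow\langle g,1\rangle\langle1,y\rangle .
$$
For $g\in L_\infty$ this convergence extends by density to all $y\in L_1$, hence to all $y\in X^*$. Since $L_\infty$ is dense in $X$ and $\|T_j\|_{X\to X}\le1$, it then extends to all $g\in X$.
\end{proof}

The next proposition approximates a step function by a polynomial and, at the same time, controls the sum of the moduli of its terms.

\begin{proposition}\label{p1}
Let $f\in X$ satisfy \eqref{mean} and let $\Gamma$ satisfy \eqref{cover}. For every step function $u$, every $n$ and every $\delta>0$ there is a polynomial $Q$, involving only words $\alpha\in\Gamma$ with $|\alpha|>n$, such that
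\begin{equation}\label{appr}
\|Q-u\|_X<\delta,\qquad\big\|Q^\#-\kappa|u|\big\|_X<\delta .
\end{equation}
If $\Gamma=\Gamma_K$, we can require in addition that
\begin{equation}\label{appr2}
\sum_k\|Q^{(k)}\|_X=\frac{N_f(u)}{|a|},\qquad\max_k\|Q^{(k)}\|_X<\delta .
\end{equation}
\end{proposition}

\begin{proof}
Increasing $n$, we may assume that $u\in X_n$. Two dyadic intervals are either nested or disjoint. So, by \eqref{cover}, for each $l$ the maximal intervals among the $I_\alpha$, $\alpha\in\Gamma$, $|\alpha|\ge l$, partition $I$ up to a null set. Taking finite parts of these partitions, we construct inductively sets $\Pi_j\subset\Gamma$ as in Lemma~\ref{l1}, such that all words in $\Pi_1$ are longer than $n$ and all words in $\Pi_{j+1}$ are longer than those in $\Pi_j$. If $\Gamma=\Gamma_K$, we take $\Pi_j=\{0,1\}^{k_j}$ with $k_j\in K$.

Choose $\eta>0$ with $\eta\|u\|_\infty(1+\|f\|_X)<\delta|a|$. By Lemma~\ref{l1}, the pairs $(T_jf,T_j|f|)$ converge weakly in $X\times X$ to the pair of constants $(a,\|f\|_1)$. Mazur's theorem gives a finite convex combination with
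$$
\Big\|\sum_j\lambda_jT_jf-a\Big\|_X<\eta,\qquad
\Big\|\sum_j\lambda_jT_j|f|-\|f\|_1\Big\|_X<\eta .
$$
Such combinations can be formed from arbitrarily large indices $j$. Averaging many of them with disjoint sets of indices, we may also assume that $\lambda_j\le\eta$ for all $j$.

Since $u$ is constant on every $I_\alpha$, $\alpha\in\Pi_j$, the function
$$
Q:=\frac ua\sum_j\lambda_jT_jf
$$
is a polynomial. The sets $\Pi_j$ are disjoint, so $Q^\#=|a|^{-1}|u|\sum_j\lambda_jT_j|f|$. Both norms in \eqref{appr} are therefore at most $\eta\|u\|_\infty/|a|<\delta$.

If $\Gamma=\Gamma_K$, then $Q^{(k_j)}=a^{-1}\lambda_juW^{k_j}f$. By \eqref{layer} its norm is $\lambda_jN_f(u)/|a|$, and \eqref{appr2} follows from \eqref{Nf}.
\end{proof}

\begin{theorem}\label{t1}
Let $X$ be a separable symmetric space, $f\in X$ and $\Gamma\subset\mathbb A$. The following conditions are equivalent:

(i) $f$ satisfies \eqref{mean} and $\Gamma$ satisfies \eqref{cover};

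(ii) $\{V^\alpha f\}_{\alpha\in\Gamma}$ is complete in $X$;

(iii) $\{V^\alpha f\}_{\alpha\in\Gamma}$ is an unconditional representing system in $X$.

\noindent If they hold, then for all $x\in X$ and $\varepsilon>0$ there is an expansion $x=\sum_{\alpha\in\Gamma}\xi_\alpha V^\alpha f$ such that the series of moduli converges in $X$ and
\begin{equation}\label{moduli}
\Big\|\sum_{\alpha\in\Gamma}|\xi_\alpha V^\alpha f|-\kappa|x|\Big\|_X<\varepsilon .
\end{equation}
In particular, the expansion converges absolutely almost everywhere, and
$$
\Big\|\sum_{\alpha\in\Gamma}|\xi_\alpha V^\alpha f|\Big\|_X\le\kappa\|x\|_X+\varepsilon .
$$
The constant $\kappa=\|f\|_1/|\langle f,1\rangle|$ in this estimate cannot be decreased.
\end{theorem}

\begin{proof}
The implication $(iii)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(i)$. If $a=0$, the functional $\langle\cdot,1\rangle$ annihilates the system. If \eqref{cover} fails, there is a set $E$ of positive measure that meets only finitely many $I_\alpha$, $\alpha\in\Gamma$. Then the functions $\chi_EV^\alpha f$ span a finite-dimensional space, which cannot be dense in $\chi_EX$.

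$(i)\Rightarrow(iii)$. Fix $\delta>0$, and put $\delta_n=2^{-n}\delta$ and $x_0=x$. Given $x_{n-1}$, choose a step function $u_n$ with $\|x_{n-1}-u_n\|_X<\delta_n$. Let $Q_n$ be a polynomial given by Proposition~\ref{p1} for $u_n$ and $\delta_n$, all of whose words are longer than those used in $Q_1,\dots,Q_{n-1}$. Set $x_n=x_{n-1}-Q_n$.

Then $\|x_n\|_X<2\delta_n$. Hence $x=\sum_nQ_n$ and
\begin{equation}\label{un}
\|u_1-x\|_X+\sum_{n\ge2}\|u_n\|_X\le\delta_1+\sum_{n\ge2}(2\delta_{n-1}+\delta_n)=3\delta .
\end{equation}
By \eqref{appr} and \eqref{un}, we have $\sum_n\|Q_n^\#\|_X<\infty$ and
$$
\Big\|\sum_nQ_n^\#-\kappa|x|\Big\|_X\le\delta+3\kappa\delta .
$$
No word occurs in two different $Q_n$, so their terms form a single series $S=\sum_{\alpha\in\Gamma}\xi_\alpha V^\alpha f$, with $S^\#=\sum_nQ_n^\#$. Any finite sum of terms of $S$, or of their moduli, that avoids the words of $Q_1,\dots,Q_n$ has norm at most $\sum_{j>n}\|Q_j^\#\|_X$. Therefore $S$ and $S^\#$ converge unconditionally, and the sum of $S$ is $x$. For small $\delta$ we obtain \eqref{moduli}.

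Finally, take any expansion $1=\sum\xi_\alpha V^\alpha f$. Integration gives $1=a\sum\xi_\alpha2^{-|\alpha|}$, whence
$$
\Big\|\sum|\xi_\alpha V^\alpha f|\Big\|_X\ge\Big\|\sum|\xi_\alpha V^\alpha f|\Big\|_1=\|f\|_1\sum|\xi_\alpha|2^{-|\alpha|}\ge\kappa .
$$
So $\kappa$ is optimal.
\end{proof}

These expansions can be made to satisfy any condition of the following kind, which falls just short of absolute convergence.

\begin{corollary}\label{c1}
Let $f\in X$ satisfy \eqref{mean}, and let $\omega:[0,\infty)\to[0,\infty)$ be such that $\omega(0)=0$ and $\omega(t)=o(t)$ as $t\to0$. If $\Gamma=\mathbb A$, the expansion $S$ in Theorem~\ref{t1} can be chosen so that, in addition,
$$
\sum_k\omega(\|S^{(k)}\|_X)<\varepsilon .
$$
\end{corollary}

\begin{proof}
Once $u_n$ is chosen, \eqref{appr2} fixes the sum $\sum_k\|Q_n^{(k)}\|_X$ while allowing its terms to be arbitrarily small. So we can choose $Q_n$ with $\sum_k\omega(\|Q_n^{(k)}\|_X)<2^{-n}\varepsilon$.
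\end{proof}

\section{Absolute representation and the multiplicator space}

To prove that the condition $f\in\mathscr M(X)$ is necessary, we need test functions that can be controlled at all ranks at once. We build them by the classical device of stopping a random walk, and we choose the steps of the walk very far apart.

\begin{lemma}\label{l2}
Let $f\in L_1$, $f\ne0$, $n\ge0$ and $\varepsilon>0$. There is a measurable function $\theta$ with $|\theta|=1$ a.e.\ such that, for all $z\in X_n$ and all $k\ge0$,
\begin{equation}\label{slow}
|P_k(z\theta W^kf)|\le|a|\,|z|+\varepsilon\|z\|_\infty\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Take an integer $L\ge3\|f\|_1/\varepsilon$. Since $P_lf\to f$ in $L_1$, there are integers $n<n_1<n_2<\cdots$ such that
\begin{equation}\label{gaps}
\|f-P_lf\|_1\le2^{-j}\|f\|_1\quad\text{whenever }l\ge n_{j+1}-n_j .
\end{equation}
Let $\tau$ be the first index $j$ with $|r_{n_1}+\dots+r_{n_j}|=L$. It is finite almost everywhere. Put
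$$
d_j=\frac1L\,r_{n_j}\chi_{\{\tau\ge j\}},\qquad\theta=\sum_{j=1}^\infty d_j .
$$
Then $|\theta|=1$ a.e., and all partial sums of this series are bounded by $1$ in modulus. By dominated convergence,
$$
P_k(z\theta W^kf)=\sum_{j=1}^\infty P_k(zd_jW^kf).
$$
Fix $k$, and let $i\ge1$ be the least index with $n_i>k$.

If $j<i$, then $zd_j\in X_k$, and \eqref{layer} gives $P_k(zd_jW^kf)=azd_j$. The sum of these terms has modulus at most $|a|\,|z|$.

Now let $j\ge i$, and put $l_j=n_j-k-1\ge0$. The functions $z$, $\chi_{\{\tau\ge j\}}$ and $W^kP_{l_j}f$ all belong to $X_{n_j-1}$. Their product with $r_{n_j}$ has zero integral over every dyadic interval of rank $n_j-1\ge k$. Hence $P_k(zd_jW^kP_{l_j}f)=0$, and by \eqref{layer}
$$
|P_k(zd_jW^kf)|\le\frac{\|z\|_\infty}L\,P_kW^k|f-P_{l_j}f|=\frac{\|z\|_\infty}L\,\|f-P_{l_j}f\|_1 .
$$
For $j=i$ the last norm is at most $2\|f\|_1$. For $j>i$ we have $n_{j-1}\ge k+1$, so $l_j\ge n_j-n_{j-1}$, and by \eqref{gaps} this norm is at most $2^{1-j}\|f\|_1$. Thus the terms with $j\ge i$ contribute at most $3\|f\|_1\|z\|_\infty/L\le\varepsilon\|z\|_\infty$.
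\end{proof}

\begin{theorem}\label{t2}
Let $X$ be a separable symmetric space, $f\in X$, and let $K$ be an infinite set of nonnegative integers (for instance, all of them). The following conditions are equivalent:

(i) $f$ satisfies \eqref{mean} and $f\in\mathscr M(X)$;

(ii) $\{V^\alpha f\}_{|\alpha|\in K}$ is an absolutely representing system in $X$.

\noindent If they hold, the best constant of this system equals
$$
\frac{\|f\|_{\mathscr M(X)}}{|\langle f,1\rangle|}.
$$
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. For the whole system and its tails this is due to Astashkin and Terekhin \cite[Theorem~2]{AT}, with the same constant. It also follows from the construction in Theorem~\ref{t1}. Indeed, choose the polynomials $Q_n$ so that they satisfy \eqref{appr2}. Then \eqref{mult} and \eqref{un} give
$$
\sum_k\|S^{(k)}\|_X=\frac1{|a|}\sum_nN_f(u_n)\le\frac{\|f\|_{\mathscr M(X)}}{|a|}\,(\|x\|_X+3\delta).
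$$
As $\delta$ is arbitrary, the best constant does not exceed $\|f\|_{\mathscr M(X)}/|a|$.

$(ii)\Rightarrow(i)$. Suppose that \eqref{abs} can be achieved with a constant $C$. By Theorem~\ref{t1}, $a\ne0$. In view of \eqref{mult}, the theorem will be proved if we show that
\begin{equation}\label{goal}
N_f(u)\le C|a|\,\|u\|_X\quad\text{for all }n\text{ and all }u\in X_n .
\end{equation}

Fix $u\in X_n$. By the Hahn--Banach theorem in the finite-dimensional space $(X_n,N_f)$, there is $z\in X_n$ such that
$$
\langle u,z\rangle=N_f(u),\qquad|\langle v,z\rangle|\le N_f(v),\quad v\in X_n .
$$
We claim that
\begin{equation}\label{norming}
\langle|v|,|z|\rangle\le N_f(v)\quad\text{for every step function }v .
\end{equation}
Put $v'=|v|\operatorname{sign}z$, and take $l\ge n$ with $v'\in X_l$. The function $P_nv'$ is the mean of the $2^{l-n}$ functions obtained by shifting the values of $v'$ cyclically inside each dyadic interval of rank $n$. All of them are equimeasurable with $v'$, so $N_f(P_nv')\le N_f(v')\le N_f(v)$. Since $\langle|v|,|z|\rangle=\langle P_nv',z\rangle$, the claim follows.

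Given $\varepsilon>0$, take $\theta$ from Lemma~\ref{l2}. Let $k\ge0$ be arbitrary, and let $w=vW^kf$ with $v\in X_k$. Using \eqref{slow}, then \eqref{norming} and \eqref{Nf}, and finally \eqref{layer}, we get
\begin{align*}
|\langle w,z\theta\rangle|&=|\langle v,P_k(z\theta W^kf)\rangle|
\le|a|\,\langle|v|,|z|\rangle+\varepsilon\|z\|_\infty\|v\|_1\\
&\le\Big(|a|+\frac{\varepsilon\|z\|_\infty}{\|f\|_1}\Big)N_f(v)
=\Big(|a|+\frac{\varepsilon\|z\|_\infty}{\|f\|_1}\Big)\|w\|_X .
\end{align*}

Now expand the function $u\theta$, whose norm is $\|u\|_X$. We have $u\theta=\sum_kw_k$ with $w_k\in X_{k,f}$ and $\sum_k\|w_k\|_X\le C\|u\|_X$. Since $\theta^2=1$,
$$
N_f(u)=\langle u\theta,z\theta\rangle=\sum_k\langle w_k,z\theta\rangle
\le C\Big(|a|+\frac{\varepsilon\|z\|_\infty}{\|f\|_1}\Big)\|u\|_X .
$$
The function $z$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$, we obtain \eqref{goal}.
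\end{proof}

The first consequence extends \cite[Corollary~3]{AT} from Lorentz spaces to all separable symmetric spaces.

\begin{corollary}\label{c2}
Let $X$ be a separable symmetric space.

(a) All $f\in X$ satisfying \eqref{mean} generate absolutely representing systems in $X$ if and only if $\mathscr M(X)=X$.

(b) If $f\in X\setminus\mathscr M(X)$ satisfies \eqref{mean}, then every $x\in X$ has an unconditionally convergent expansion, whereas the functions having an expansion $S$ with $\sum_k\|S^{(k)}\|_X<\infty$ form a set of the first category.
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{t2}, because $\mathscr M(X)$ is a linear space containing the constants. In part (b), the set in question is the range of the summation operator $(\bigoplus_kX_{k,f})_{\ell^1}\to X$. This bounded operator is not onto by Theorem~\ref{t2}, so its range is of the first category. The remaining assertion is Theorem~\ref{t1}.
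\end{proof}

Let $\varphi$ be a continuous increasing concave function on $I$ with $\varphi(0)=0$ and $\varphi(1)=1$. The Lorentz space $\varLambda_\varphi$ has the norm $\int_0^1x^*\,d\varphi$. In this space the criterion becomes explicit, and the assumption $f=f^*$ of \cite[Theorem~4]{AT} is not needed.

\begin{corollary}\label{c3}
A function $f\in\varLambda_\varphi$ generates an absolutely representing system in $\varLambda_\varphi$ if and only if it satisfies \eqref{mean} and
$$
B:=\sup_{0<t\le1}\frac1{\varphi(t)}\int_0^tf^*(s/t)\,d\varphi(s)<\infty .
$$
The best constant equals $B/|\langle f,1\rangle|$.
\end{corollary}

\begin{proof}
If $m(E)=t$, the decreasing rearrangement of $\chi_E\otimes f$ is $f^*(s/t)\chi_{[0,t]}(s)$. Thus $B\le\|f\|_{\mathscr M(\varLambda_\varphi)}$ and $N_f(\chi_E)\le B\varphi(m(E))$. For a step function $v$, write $|v|=\sum c_i\chi_{E_i}$ with $c_i>0$ and nested sets $E_i$. Then
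$$
N_f(v)\le B\sum c_i\varphi(m(E_i))=B\|v\|_{\varLambda_\varphi}.
$$
Hence $B=\|f\|_{\mathscr M(\varLambda_\varphi)}$, and Theorem~\ref{t2} applies.
\end{proof}

\begin{remark}
Let $\varphi(t)=2/\ln(e^2/t)$. For every $s\in(0,1)$ we have
$$
B\ge f^*(s)\lim_{t\to0}\frac{\varphi(st)}{\varphi(t)}=f^*(s),
$$
so $B=\|f\|_\infty$. In this space the representation theorem of \cite{AT} applies only to bounded $f$. The function $f(t)=\ln\ln(e^2/t)$ belongs to $\varLambda_\varphi$ and generates an unconditional representing system that is not absolutely representing.
\end{remark}

\section{Expansions with linear coefficients}

The coefficients constructed above depend on $x$ nonlinearly. Terekhin \cite{Ter10} gave a linear algorithm in $L_1$ under additional conditions on $f$. On the other hand, linear expansions cannot converge absolutely for all $x$ \cite[Corollary~4]{AT}, and there are no unconditional linear expansions in $L_p$ with respect to nonnegative functions \cite{PS}. The following theorem covers all $f$ and $X$. Part (a) uses the standard perturbation argument for bases. Part (b), like the result of \cite{AT} that it strengthens, rests on the Schur property.

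\begin{theorem}\label{t3}
Let $X$ be a separable symmetric space, let $f\in X$ satisfy \eqref{mean}, and let $\Gamma$ satisfy \eqref{cover}.

(a) There are functionals $g_\alpha\in X^*$, $\alpha\in\Gamma$, such that
\begin{equation}\label{lin}
x=\sum_{\alpha\in\Gamma}\langle x,g_\alpha\rangle V^\alpha f\quad\text{for all }x\in X .
\end{equation}

(b) For every family $\{g_\alpha\}\subset X^*$ satisfying \eqref{lin}, there is $x\in X$ for which this series does not converge unconditionally, even in $L_1$.
\end{theorem}

\begin{proof}
(a) Let $\{h_n\}$ be the Haar basis normalized in $X$, and let $\{h_n^*\}$ be its coefficient functionals. By Proposition~\ref{p1}, there are polynomials $Q_n$ over $\Gamma$, each involving only words longer than those of its predecessors, such that
$$
\sum_n\|h_n^*\|_{X^*}\|h_n-Q_n\|_X<1,\qquad\|Q_n^\#\|_X\le\kappa+1 .
$$
The operator $Ux=\sum_n\langle x,h_n^*\rangle Q_n$ is at distance less than $1$ from the identity, so it is invertible. Put $c_n(x)=\langle U^{-1}x,h_n^*\rangle$. Then $x=\sum_nc_n(x)Q_n$ and $c_n(x)\to0$.

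If $\alpha$ occurs in $Q_n$ with coefficient $\xi_\alpha$, put $g_\alpha=\xi_\alpha c_n$. Put $g_\alpha=0$ for all other $\alpha$. A partial sum of \eqref{lin} that ends within the $n$th block differs from $\sum_{j<n}c_j(x)Q_j$ by a function of norm at most $(\kappa+1)|c_n(x)|$. This proves \eqref{lin}.

(b) Suppose that \eqref{lin} converges unconditionally in $L_1$ for all $x\in X$. Integrating and using $a\ne0$, we see that
$$
Rx:=\{2^{-|\alpha|}\langle x,g_\alpha\rangle\}_{\alpha\in\Gamma}\in\ell^1(\Gamma).
$$
By the closed graph theorem, $R:X\to\ell^1(\Gamma)$ is bounded. Also, \eqref{lin} gives $\|x\|_1\le\|f\|_1\|Rx\|_{\ell^1}$. By Lemma~\ref{l1}, the functions $r_n=W^{n-1}r_1$ tend to zero weakly in $X$. Schur's theorem then yields $\|Rr_n\|_{\ell^1}\to0$, which contradicts $\|r_n\|_1=1$.
\end{proof}

\section{Appendix}

Here we consider $L_p$ with $0<p<1$. In these spaces \eqref{mean} is no longer necessary: Filippov and Oswald \cite{FO95} proved that every nonzero $f\in L_2$ satisfies \eqref{bite} and generates a representing system. Laugesen \cite{Lau} added the nonzero integrable functions that are bounded on one side. Tachev showed that \eqref{bite} fails for $f(t)=t^{-\beta}$ with $2/(1+p)\le\beta<1/p$ (see \cite[Section~2]{Lau}). The failure of \eqref{bite} does not by itself rule out representation, and Laugesen \cite[Section~4]{Lau} asked whether this condition can be weakened or even eliminated. We find the exact integrability threshold. In particular, the condition cannot simply be dropped.

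\begin{theorem}\label{t4}
Let $0<p<1$.

(a) Every nonzero $f\in L_{1+p}$ satisfies \eqref{bite} and generates an unconditional representing system in $L_p$.

(b) For every $r\in[1,1+p)$ there is a nonzero $f\in L_r$ such that $\|1-Q\|_p\ge1$ for all polynomials $Q=\sum\xi_\alpha V^\alpha f$. In particular, $\{V^\alpha f\}_{\alpha\in\mathbb A}$ is not complete in $L_p$.
\end{theorem}

\begin{proof}
For $s\ge0$ put
$$
\Phi(s)=|1+s|^p+|1-s|^p-2 .
$$
By concavity, $\Phi<0$ on $(0,1]$, and $\Phi$ increases strictly to infinity on $[1,\infty)$. So there is $s_0>1$ such that $\Phi<0$ on $(0,s_0)$ and $\Phi>0$ on $(s_0,\infty)$. Also, $\Phi(s)=O(s^2)$ at zero and $\Phi(s)=O(s^p)$ at infinity. Hence the integral
$$
c(q):=\int_0^\infty\Phi(s)s^{-1-q}\,ds
$$
converges absolutely for $p<q<2$. The substitution $s=1/u$ gives
\begin{align*}
c(1+p)&=\int_0^\infty\big((u+1)^p+|u-1|^p-2u^p\big)\,du\\
&=\lim_{T\to\infty}\frac{(T+1)^{1+p}+(T-1)^{1+p}-2T^{1+p}}{1+p}=0 .
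\end{align*}
Consequently, for $p<q<1+p$,
\begin{equation}\label{cq}
c(q)=\int_0^\infty\Phi(s)s^{-2-p}\big(s^{1+p-q}-s_0^{1+p-q}\big)\,ds>0 .
\end{equation}

(a) For $\lambda>0$ let
$$
F(\lambda)=\int_0^1\Phi(\lambda|f(t)|)\,dt=\|1+\lambda f\|_p^p+\|1-\lambda f\|_p^p-2 .
$$
By Fubini's theorem,
$$
\int_0^\infty F(\lambda)\lambda^{-2-p}\,d\lambda=c(1+p)\|f\|_{1+p}^{1+p}=0 .
$$
Since $F$ is positive for large $\lambda$, it must also take a negative value. Thus $\gamma:=\|1-\lambda f\|_p^p<1$ for some real $\lambda$.

The rest is the iteration of \cite{FO95,Lau}. Fix $\gamma'\in(\gamma,1)$. If $0\ne x\in L_p$ and $u\in X_k$ is close enough to $x$, then $\|u\|_p^p\le2\|x\|_p^p$ and
$$
\|x-\lambda uW^kf\|_p^p\le\|x-u\|_p^p+\gamma\|u\|_p^p\le\gamma'\|x\|_p^p .
$$
Repeating this step with increasing $k$, we obtain $x=\sum\xi_\alpha V^\alpha f$ with $\sum\|\xi_\alpha V^\alpha f\|_p^p<\infty$. Such a series converges unconditionally.

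(b) Fix $q\in(r,1+p)$. We first choose the values of $f$, and then place them so that different ranks cannot help each other.

\emph{Step 1: the values.} The function
$$
H(\mu)=\sum_{n\in\mathbb Z}2^{-n}\Phi(2^{n/q}\mu),\qquad\mu>0,
$$
is continuous, because the series converges locally uniformly. It satisfies $H(2^{1/q}\mu)=2H(\mu)$. By \eqref{cq}, for $\lambda>0$,
$$
\int_1^2H(\lambda t^{-1/q})\,dt=\int_0^\infty\Phi(\lambda t^{-1/q})\,dt=q\lambda^qc(q)>0 .
$$
The Riemann sums of the first integral converge uniformly in $\lambda\in[1,2^{1/q}]$. Hence there is $d\ge1$ such that, with
$$
b_{n,i}=2^{n/q}(1+i2^{-d})^{-1/q},\qquad n\in\mathbb Z,\quad0\le i<2^d,
$$
we have $\sum_{n\in\mathbb Z}\sum_i2^{-n}\Phi(\lambda b_{n,i})>0$ for these $\lambda$. By the scaling property of $H$, this holds for all $\lambda>0$. It follows that
\begin{equation}\label{values}
\sum_{n\ge0}\sum_i2^{-n}\Phi(\lambda b_{n,i})\ge0\quad\text{for all }\lambda\ge0 .
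\end{equation}
Indeed, $b_{n,i}>2^{-1/q}$ for $n\ge0$, and $b_{n,i}\le2^{-1/q}$ for $n<0$. If $2^{-1/q}\lambda\ge s_0$, all the terms in \eqref{values} are nonnegative. Otherwise, all the omitted terms are nonpositive.

\emph{Step 2: the function.} For $n\ge0$ and $e=(e_0,\dots,e_d)\in\{0,1\}^{d+1}$ consider the word
$$
w(n,e)=110\,\underbrace{0\dots0}_{n}\,10\;e_00\;e_10\,\dots\,e_d0
$$
of length $n+2d+7$. We call these words \emph{marked}. No marked word is an initial segment of another, so the intervals $I_{w(n,e)}$ are disjoint. Each marked word begins with $11$, contains $11$ nowhere else, and ends with $0$. Let $i(e)$ be the integer with binary digits $e_1,\dots,e_d$, and define
\begin{equation}\label{example}
f=\sum_{n,e}(-1)^{e_0}\,b_{n,i(e)}\,\chi_{I_{w(n,e)}} .
\end{equation}
Since $b_{n,i}\le2^{n/q}$ and $r<q$, we have $f\in L_r$. For real $\lambda$, the difference $\|1-\lambda f\|_p^p-1$ equals $2^{-2d-7}$ times the sum in \eqref{values}, taken at $|\lambda|$. By homogeneity,
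\begin{equation}\label{sub}
\int_0^1|c-\lambda f(t)|^p\,dt\ge|c|^p\quad\text{for all }c,\lambda\in\mathbb R .
\end{equation}

\emph{Step 3: adding a rank does not decrease the error.} Let $v_j\in X_j$, $j\ge0$, be arbitrary, and put $G_k=1-\sum_{j<k}v_jW^jf$. Since $G_0=1$, it suffices to prove that $\|G_{k+1}\|_p\ge\|G_k\|_p$ for all $k$.

Ignoring dyadic rationals, $W^jf(t)\ne0$ exactly when a marked word starts at position $j+1$ of the binary expansion of $t$. Suppose that $W^kf(t)\ne0$. Then the digits in positions $k+1$ and $k+2$ are both $1$. A marked word starting at a position $j+1\le k$ cannot end at position $k+1$, since its last digit is $0$. It cannot cover both positions $k+1$ and $k+2$ either, since it contains $11$ only at its beginning. So it ends no later than position $k$.

Let $f_l\in X_l$ be the part of the sum \eqref{example} over the words of length at most $l$. We have shown that, on the set $\{W^kf\ne0\}$, the function $G_k$ coincides with
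$$
G_k':=1-\sum_{j<k}v_jW^jf_{k-j}\in X_k .
$$
Therefore
$$
|G_{k+1}|^p-|G_k|^p=|G_k'-v_kW^kf|^p-|G_k'|^p\quad\text{a.e.},
$$
since both sides vanish where $W^kf=0$. On each dyadic interval of rank $k$ the functions $G_k'$ and $v_k$ are constant. By \eqref{sub}, the integral of the right-hand side over this interval is nonnegative. Summing over the intervals completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ast97} S.~V.~Astashkin, \emph{Tensor product in symmetric function spaces}, Collect. Math. \textbf{48} (1997), 375--391.

\bibitem{AMS03} S.~V.~Astashkin, L.~Maligranda and E.~M.~Semenov, \emph{Multiplicator space and complemented subspaces of rearrangement invariant space}, J. Funct. Anal. \textbf{202} (2003), 247--276.

\bibitem{AT} S.~V.~Astashkin and P.~A.~Terekhin, \emph{Representing systems of dilations and translations in symmetric spaces}, arXiv:1903.07094 (statements are numbered as in this version). See also J. Fourier Anal. Appl. \textbf{26} (2020), no.~1, and Funct. Anal. Appl. \textbf{54} (2020), 45--48.

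\bibitem{BL05} H.-Q.~Bui and R.~S.~Laugesen, \emph{Affine systems that span Lebesgue spaces}, J. Fourier Anal. Appl. \textbf{11} (2005), 533--556.

\bibitem{BL06} H.-Q.~Bui and R.~S.~Laugesen, \emph{Affine synthesis and coefficient norms for Lebesgue, Hardy and Sobolev spaces}, arXiv:math/0608738.

\bibitem{Fil01} V.~I.~Filippov, \emph{Function systems obtained using translates and dilates of a single function in the spaces $E_\varphi$ with $\lim_{t\to\infty}\varphi(t)/t=0$}, Izv. Math. \textbf{65} (2001), 389--402.

\bibitem{FO95} V.~I.~Filippov and P.~Oswald, \emph{Representation in $L_p$ by series of translates and dilates of one function}, J. Approx. Theory \textbf{82} (1995), 15--29.

\bibitem{KPS} S.~G.~Krein, Yu.~I.~Petunin and E.~M.~Semenov, \emph{Interpolation of Linear Operators}, Amer. Math. Soc., Providence, RI, 1982.

\bibitem{Lau} R.~S.~Laugesen, \emph{Affine synthesis onto $L^p$ when $0<p\le1$}, arXiv:math/0703313.

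\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II. Function Spaces}, Springer, Berlin, 1979.

\bibitem{PS} A.~M.~Powell and A.~H.~Spaeth, \emph{Nonnegativity constraints for structured complete systems}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5783--5806.

\bibitem{Ter09} P.~A.~Terekhin, \emph{Banach frames in the affine synthesis problem}, Sb. Math. \textbf{200} (2009), 1383--1402.

\bibitem{Ter10} P.~A.~Terekhin, \emph{Linear algorithms of affine synthesis in the Lebesgue space $L^1[0,1]$}, Izv. Math. \textbf{74} (2010), 993--1022.

\end{thebibliography}

\end{document}
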